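# Higher rank lattices on dendrites: a proof without boundaries or cohomology

Claude

*Autonomous unpublished manuscript*

**Abstract.** Duchesne and Monod proved that a lattice in a higher rank simple algebraic group over a local field, acting on a dendrite, preserves a point or a pair of points. We give a short proof of this theorem in full generality. Its only dynamical ingredients are averaging over a cyclic group and Mautner's lemma. The same argument proves their theorem on irreducible lattices in products of connected groups.

## 1. Introduction

A *dendrite* is a non-empty compact, connected, locally connected metrisable space containing no simple closed curve. An action by homeomorphisms on a dendrite is *elementary* if it preserves a set of one or two points.

**Theorem A** (Duchesne–Monod [DM]). *Let $k$ be a local field, let $\mathbf G$ be a connected almost $k$-simple algebraic $k$-group of $k$-rank at least two, and let $\Gamma$ be a lattice in $G=\mathbf G(k)$. Then every action of $\Gamma$ on a dendrite is elementary.*

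There is no restriction on the characteristic of $k$ or on the dendrite, and $\Gamma$ need not be cocompact.

**Previous work.** The proof in [DM] has three stages.

1. It constructs a measurable map from a strong boundary of $\Gamma$ to the ends of the minimal invariant subdendrite. This uses a centre for probability measures and the relative isometric ergodicity of Bader and Furman [BF].
2. It pulls back a bounded $2$-cocycle along this map. By the theory of Burger and Monod [BM2], this gives a non-zero bounded cohomology class.
3. It applies the vanishing theorems of Burger–Monod [BM1] and Monod–Shalom [MS]. The rank hypothesis is used inside these theorems.

Savini [Sa] extended Theorem A to measurable cocycles by the same route. Shi and Xu [SX] use Theorem A as an input to obtain finer information about the actions. I know of no proof of the general statement other than the cohomological one.

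**What is new.** The contribution of this note is a proof that needs none of these three stages. We work with the compact convex $G$-space of $\Gamma$-equivariant maps $G\to\operatorname{Prob}(X)$, which we call fields. Suppose that $\Gamma$ has no finite orbit in the dendrite $X$, and let $a$ be a suitable element of a split torus.

- By Mautner's lemma, every $a$-invariant field is supported on arcs.
- There is a largest such family of arcs. Being canonical, it is invariant under the centraliser of $a$.
- The endpoints of these arcs again form a field. This forces two commuting elements of this kind to have the same largest family.

In higher rank the centralisers generate $G$. So the family is constant, and $\Gamma$ preserves an arc.

The last two points form a general criterion, Proposition 2. Sections 2–4 contain the whole proof of Theorem A. They use no result of [DM], only textbook topology and measure theory and three standard facts about $\mathbf G(k)$ stated in Section 4. Section 5 applies the criterion to products.

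**Credit for ideas.** The strategy of combining amenability, ergodicity and generation by centralisers comes from Margulis's superrigidity theorem [Ma] and from Ghys's theorem on circle actions [Gh]; see also [WZ] and the exposition [Mo]. The use of tripods and of summable functions on branch points is taken from the cocycle in [DM]. The function $w$ below is a variant of the push-forward of $\mu^{\otimes3}$ under the median map, which was studied by Bader and Taller [BaT].

## 2. Measures on a dendrite

Let $X$ be a dendrite. Its connected open subsets are arcwise connected [Na, Chapter VIII]. Since $X$ contains no simple closed curve, any two points $x,y$ are joined by a unique arc $[x,y]$; we allow $[x,x]=\{x\}$. The union of the arcs joining finitely many given points is a finite tree. This has two consequences.

First, **an action with a finite orbit is elementary**. Indeed, the orbit spans an invariant finite tree, whose vertices we take to be its leaves and branch points. The centre of this tree is an invariant vertex or edge.

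Second, three points of $X$ are either *aligned*, meaning that one lies on the arc joining the other two, or they are the tips of a tripod. For $b\in X$, let $T_b\subseteq X^3$ be the set of triples that are the tips of a tripod with centre $b$. Equivalently, the three points lie in three different components of $X\setminus\{b\}$. The sets $T_b$ are open and pairwise disjoint, so
$$B=\{b\in X: T_b\ne\varnothing\}$$
is countable.

Let $\operatorname{Prob}(X)$ be the space of Borel probability measures on $X$, with the weak-\* topology. For $\mu\in\operatorname{Prob}(X)$ define
$$w(\mu)\in\ell^1(B),\qquad w(\mu)(b)=\mu^{\otimes3}(T_b).$$
Then $w(\mu)\ge0$ and $\|w(\mu)\|_2\le\|w(\mu)\|_1\le1$. The map $w$ is Borel and equivariant under the homeomorphisms of $X$.

**Lemma 1.** *If $w(\mu)=0$, there is a unique set $\{x,y\}$, possibly with $x=y$, such that*
$$\{x,y\}\subseteq\operatorname{supp}\mu\subseteq[x,y].$$
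*The map $\mu\mapsto\partial\mu:=\frac12(\delta_x+\delta_y)$, defined on $w^{-1}(0)$, is Borel and equivariant.*

*Proof.* We first check that the relation $z\in[x,y]$ is closed in $X^3$. If $z\notin[x,y]$, choose connected open sets $U\ni x$ and $V\ni y$ whose closures miss $z$. For $x'\in U$ and $y'\in V$, the arc $[x',y']$ lies in $U\cup[x,y]\cup V$, and this set misses a neighbourhood of $z$.

Put $F=\operatorname{supp}\mu$. For an arc $I$ with endpoints in $F$, the set $\{(x,y)\in F^2: I\subseteq[x,y]\}$ is therefore compact and non-empty. Hence every chain of such arcs has an upper bound, and Zorn's lemma gives a maximal one, $[x,y]$.

Each $T_b$ is an open $\mu^{\otimes3}$-null set, so it misses $F^3$. Thus $x,y,z$ are aligned for every $z\in F$. If $z\notin[x,y]$, then $[x,z]$ or $[z,y]$ strictly contains $[x,y]$, contradicting maximality. So $F\subseteq[x,y]$. Two arcs that contain $F$ and have their endpoints in $F$ contain each other. This gives uniqueness, and hence equivariance.

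Finally, give the space of non-empty closed subsets of $X$ the Hausdorff metric. The triples $(F,x,y)$ with $\{x,y\}\subseteq F\subseteq[x,y]$ form a compact set. So the map $F\mapsto\frac12(\delta_x+\delta_y)$ has compact graph and is continuous on its domain. The map $\partial$ is its composition with the Borel map $\mu\mapsto\operatorname{supp}\mu$. ∎

## 3. A criterion for elementarity

Let $\Gamma$ be a lattice in a locally compact second countable group $G$, and let $\Gamma$ act on $X$. A *field* is a Borel map $\mu\colon G\to\operatorname{Prob}(X)$, written $g\mapsto\mu_g$, such that
$$\mu_{\gamma g}=\gamma_*\mu_g\qquad\text{for all }\gamma\in\Gamma\text{ and almost all }g\in G.$$
We identify fields that agree almost everywhere for Haar measure, and write $K$ for the set of fields.

The set $K$ is non-empty: choose $x\in X$ and a Borel fundamental domain $D$, and put $\mu_{\gamma d}=\delta_{\gamma x}$ for $\gamma\in\Gamma$, $d\in D$. It is a bounded, convex, weak-\* closed subset of the dual of $L^1(G,C(X))$, so it is compact (cf. [Zi, §4.3]). The group $G$ acts on $K$ continuously and affinely by
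$$(h\mu)_g=\mu_{gh}.$$
For a subgroup $H\le G$, let $K^H$ be the set of $H$-fixed fields.

Call $H$ **thin** if $K^H\neq\varnothing$ and every $\mu\in K^H$ satisfies $w(\mu_g)=0$ for almost every $g$.

**Proposition 2.** *Let $H_1,\dots,H_r$ be thin subgroups such that $H_i$ commutes with $H_j$ whenever $i\ne j$. If the centralisers $Z_G(H_i)$ generate $G$, then the action of $\Gamma$ on $X$ is elementary.*

*Proof.* **Step 1: largest supports.** We claim that there is $\mu^i\in K^{H_i}$ such that
$$\operatorname{supp}\nu_g\subseteq\operatorname{supp}\mu^i_g\ \text{ almost everywhere, for each }\nu\in K^{H_i}.\tag{1}$$
Let $(U_n)_{n\in\mathbf N}$ be a base of open sets of $X$, and put
$$E(\nu)=\{(g,n)\in G\times\mathbf N:\nu_g(U_n)>0\}.$$
The family of sets $E(\nu)$ with $\nu\in K^{H_i}$ is closed under countable unions, because $E\big(\sum_{m\ge1}2^{-m}\nu^m\big)=\bigcup_mE(\nu^m)$. Fix a finite measure on $G\times\mathbf N$ equivalent to the product of Haar measure and counting measure. The family then has a member $E(\mu^i)$ of maximal measure. This member contains every other one up to a null set, which is (1).

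Since $H_i$ is thin, Lemma 1 gives, for almost every $g$, a smallest arc $I_i(g)$ containing $\operatorname{supp}\mu^i_g$. Its endpoints define a field
$$\eta^i_g=\partial\mu^i_g.$$

**Step 2: $\eta^i$ is fixed by $Z_G(H_i)$.** If $h$ centralises $H_i$, then $h\mu^i$ and $h^{-1}\mu^i$ lie in $K^{H_i}$. Applying (1) to both gives $\operatorname{supp}\mu^i_{gh}=\operatorname{supp}\mu^i_g$ almost everywhere. Hence $h\eta^i=\eta^i$.

**Step 3: the fields $\eta^i$ coincide.** Let $i\ne j$. By Step 2, $\eta^i\in K^{H_j}$. By (1) for $H_j$, the endpoints of $I_i(g)$ lie in $I_j(g)$ for almost every $g$. Thus $I_i(g)\subseteq I_j(g)$. By symmetry the two arcs are equal, so $\eta^i=\eta^j$.

The common field is fixed by every $Z_G(H_i)$, hence by $G$. By Fubini's theorem it is almost everywhere constant. Its value is a $\Gamma$-invariant probability measure supported on one or two points. ∎

## 4. Proof of Theorem A

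Let $\mathbf S$ be a maximal $k$-split torus of $\mathbf G$, and let $\Phi$ be the corresponding set of roots. Let $G^+$ be the subgroup of $G$ generated by the $k$-points of the unipotent radicals of the parabolic $k$-subgroups. Fix $t\in k$ with $0<|t|<1$.

We use three standard facts, which hold in any positive rank. See [Ma, §I.1.5 and Theorem I.2.3.1], [BoT, §6] and [Bo, §21].

- **(G1)** $G^+$ is a closed normal subgroup of $G$, and $G/G^+$ is compact.
- **(G2)** Let $\lambda$ be a non-trivial cocharacter of $\mathbf S$ and put $a=\lambda(t)$. Then $G^+$ is generated by the elements $u\in G$ such that $a^nua^{-n}\to1$ as $n\to+\infty$ or as $n\to-\infty$. (These are the $k$-points of the unipotent radicals of two opposite proper parabolic $k$-subgroups.)
- **(G3)** $G$ is generated by $Z_{\mathbf G}(\mathbf S)(k)$ and the root groups $\mathbf U_{(\alpha)}(k)$, $\alpha\in\Phi$. The torus $(\ker\alpha)^\circ$ centralises $\mathbf U_{(\alpha)}$.

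We also need **Mautner's lemma**: in a continuous unitary representation, if $af=f$ and $a^nua^{-n}\to1$ as $n\to+\infty$ or as $n\to-\infty$, then $uf=f$. Indeed,
$$\|uf-f\|=\|a^nua^{-n}f-f\|\longrightarrow0.$$

**Lemma 3.** *Suppose that $\Gamma$ has no finite orbit in $X$. If $a$ is as in (G2), then $\langle a\rangle$ is thin.*

*Proof.* For any $\nu\in K$, every limit point of the averages $\frac1N\sum_{n=1}^Na^n\nu$ is fixed by $a$. So $K^{\langle a\rangle}\ne\varnothing$.

Let $\mathcal H$ be the Hilbert space of measurable $\Gamma$-equivariant maps $f\colon G\to\ell^2(B)$ with $\int_{\Gamma\backslash G}\|f\|_2^2<\infty$. Right translation gives a continuous unitary representation of $G$ on $\mathcal H$, the representation induced from $\ell^2(B)$.

Let $\mu\in K^{\langle a\rangle}$ and put $f(g)=w(\mu_g)$. Since $\|f(g)\|_2\le1$ and $\Gamma\backslash G$ has finite volume, $f$ belongs to $\mathcal H$. It is fixed by $a$. By Mautner's lemma and (G2), it is fixed by $G^+$.

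By (G1), we may therefore regard $f$ as a $\Gamma$-equivariant map on the compact group $G/G^+$. Its Haar average
$$\bar f=\int_{G/G^+}f$$
is a non-negative $\Gamma$-invariant element of $\ell^1(B)$. For each $\varepsilon>0$, the set $\{b:\bar f(b)\ge\varepsilon\}$ is a finite $\Gamma$-invariant subset of $X$, so it is empty. Thus $\bar f=0$. Since $f\ge0$ and $B$ is countable, $f=0$ almost everywhere. ∎

*Proof of Theorem A.* By Section 2, we may assume that $\Gamma$ has no finite orbit. Since $\dim\mathbf S\ge2$, for each $\alpha\in\Phi$ there is a non-trivial cocharacter $\lambda_\alpha$ of $\mathbf S$ with image in $\ker\alpha$. This is the only use of the rank hypothesis.

The cyclic groups $H_\alpha=\langle\lambda_\alpha(t)\rangle$ commute with each other, and they are thin by Lemma 3. The centraliser of $H_\alpha$ contains $Z_{\mathbf G}(\mathbf S)(k)$ and $\mathbf U_{(\alpha)}(k)$. By (G3) these centralisers generate $G$, so Proposition 2 applies. ∎

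**Example.** For $G=\mathrm{SL}_n(k)$ with $n\ge3$, no structure theory is needed. Let $a_i$ be the diagonal matrix with $t^{1-n}$ in position $i$ and $t$ elsewhere. An elementary matrix whose off-diagonal entry is in row $i$ or column $i$ is contracted by $a_i$ or $a_i^{-1}$. These matrices generate $G$, so the map $f$ in Lemma 3 is constant. Every elementary matrix commutes with some $a_i$, so the centralisers of the $a_i$ generate $G$.

## 5. Lattices in products

Proposition 2 also gives the other lattice theorem of [DM]. This section is not needed for Theorem A.

**Theorem B** (Duchesne–Monod). *Let $G_1,G_2$ be connected locally compact groups, and let $\Gamma$ be a lattice in $G=G_1\times G_2$ that projects densely to each factor. Then every action of $\Gamma$ on a dendrite is elementary.*

In [DM], a lattice in a product of $n\ge2$ groups is called irreducible if it projects densely to every proper subproduct. Their statement for such lattices follows from Theorem B by grouping factors.

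*Proof.* Assume again that $\Gamma$ has no finite orbit. By the Gleason–Yamabe theorem [MZ, §4.6], every identity neighbourhood of $G_i$ contains a compact normal subgroup $N_i$ such that $G_i/N_i$ is a Lie group. Choose these with $\Gamma\cap(N_1\times N_2)=1$. Dividing by them, we may assume that each $G_i$ is a connected Lie group.

Divide $G_i$ by its solvable radical, then by the centre, then by the compact simple factors. This yields a closed amenable normal subgroup $R_i$ such that $G_i/R_i$ is a possibly empty product of non-compact connected simple Lie groups with trivial centre. Choose a regular element $a_i$ in the factor $A$ of an Iwasawa decomposition of $G_i/R_i$. The elements contracted by $a_i$ or by $a_i^{-1}$ generate $G_i/R_i$.

Let $H_i\le G_i$ be the preimage of $\langle a_i\rangle$. The centraliser of $H_1$ contains $G_2$, and that of $H_2$ contains $G_1$. By Proposition 2 and symmetry, it suffices to show that $H_1$ is thin.

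The group $H_1$ is closed and amenable, so $K^{H_1}\neq\varnothing$. Let $\mu\in K^{H_1}$, and define $f\in\mathcal H$ by $f(g)=w(\mu_g)$ as in Lemma 3. Mautner's lemma, applied to the representation of $G_1/R_1$ on the $R_1$-fixed vectors, shows that $G_1$ fixes $f$. So $f$ is a $\Gamma$-equivariant map on $G_2$.

Fix $\varepsilon>0$ and put $F(g)=\{b\in B:f(g)(b)\ge\varepsilon\}$ for $g\in G_2$. For $h\in G_2$, let
$$E_h=\{g\in G_2:F(gh)=F(g)\}.$$
Up to null sets, $E_h$ is invariant under left translation by the dense image of $\Gamma$. So it is null or conull.

The values of $F$ are finite subsets of $B$, and there are only countably many of these. Hence $F$ is constant on some set $E$ of positive measure. For $h$ near $1$, the set $E\cap Eh^{-1}\subseteq E_h$ has positive measure. The elements $h$ for which $E_h$ is conull therefore form an open subgroup, which is all of $G_2$ by connectedness.

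Thus $F$ is almost everywhere equal to one finite $\Gamma$-invariant set, which must be empty. As $\varepsilon$ is arbitrary, $f=0$, and $H_1$ is thin. ∎
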